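\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Bekenstein-Hawking entropy from a self-gravitating critical fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean field models of the horizon fluid obtain $S=A/4G$ by assuming the Hawking temperature and fitting a Landau coefficient to the membrane pressure. We replace both inputs by one local condition that contains neither Newton's constant nor the black hole parameters. The fluid has a Landau potential and a gradient term, and we call it critical when the free energy of its ordered phase changes sign at the local Unruh temperature. We prove that the nonlinear Einstein equations have solutions in which this fluid takes the place of the horizon. The proof covers every subextremal Kerr black hole, every Schwarzschild-AdS black hole except the coldest, and almost every Kerr-Newman black hole with $\Lambda\le0$. The fluid ends on a singular null surface of zero area and zero Komar mass. For a thin layer its temperature is $T_H/\nu$ and its entropy is $\nu A/4G$, where $1\le\nu^2\le1+2G\sigma/\pi$ and $\sigma$ is the sub-Planckian stiffness of the fluid. An $O(G\sigma)$ shift of the critical condition, the same for all black holes, makes the coefficient exactly $1/4$.
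\end{abstract}
\maketitle

\section{Introduction}

A black hole of surface gravity $\kappa$ and area $A$ has temperature $T_H=\kappa/2\pi$ and entropy $A/4G$ \cite{BH}. Its horizon also moves like a fluid of pressure $\kappa/8\pi G$ \cite{Damour}. It is natural to ask whether the entropy is the ordinary thermal entropy of some fluid.

An ideal Bose gas on the Schwarzschild horizon gives an area law with the wrong coefficient \cite{Skakala}. Bhattacharya and Shankaranarayanan \cite{BS} reached the right one, for Schwarzschild and Schwarzschild-AdS, with a Landau theory that orders at high temperature. Their method was later applied to Gauss-Bonnet and Kerr-Newman black holes \cite{Lopez,Cropp}. In Ref.~\cite{BS} the temperature is set equal to $T_H$, and the coefficient of $T\eta^2$ in the Landau potential is fitted to the equation of state $P=T/4G$. That coefficient is the entropy per unit of $\eta^2$, so the factor $1/4G$ enters through the fit. Here we ask whether it follows from the Einstein equations when the Landau coefficients are left free.

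Self-gravitating matter has been used for this purpose before. The closest work is that of Zurek and Page \cite{ZP} and 't~Hooft \cite{tH}. They integrated a spherical perfect fluid with $p=k\varrho$ inwards and found $GS/A=(1+k)/(1+7k)$. This equals $1/4$ for a stiff fluid, $k=1$ (see also \cite{Banks}), and we use this observation. Their temperature is imposed, however, and their solutions contain a naked negative mass. Thin shells also give $A/4G$ once the Unruh temperature is assigned to them \cite{PVI}, including for Kerr-Newman \cite{SAM}. The area law has been found for a spherical semiclassical interior \cite{Yokokura} and for the string winding condensate on the two-dimensional black hole \cite{BGIZ}. A recent rotating shell model leaves the scale of the temperature undetermined at the classical level \cite{DG}. We know of no earlier construction in which one local free energy yields both the temperature and the entropy of rotating black holes.

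Our key assumption is a gradient term that balances the Landau pressure at the local Unruh temperature. It gives the gravitational equations a scale invariant fixed point. The solution with no mass at its inner edge must start from this fixed point, and that determines the temperature. The entropy, which would diverge logarithmically on a fixed background, then sums to a quarter of the area.

In Sec.~II we define the fluid and solve the planar problem. Section~III constructs the Schwarzschild and Kerr solutions, and Sec.~IV adds charge and a negative cosmological constant. Section~V interprets the result and Sec.~VI discusses its limits. The estimates are proved in the appendices. We set $\hbar=c=k_B=1$.

\section{Planar horizon}

A fluid in equilibrium moves along a Killing vector $\xi$. Its local temperature and its local Unruh temperature are
\begin{equation}
\Theta=\frac{T}{|\xi|},\qquad \Theta_U=\frac{|\nabla\ln\Theta|}{2\pi},
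\end{equation}
where $T$ is constant. We take a Landau potential of the form used in \cite{BS}, $\alpha(T_c-\Theta)\eta^2+B\eta^4$ with $\alpha,B>0$, now as a density per unit volume. For $\Theta>T_c$ its minimum is $-\alpha^2(\Theta-T_c)^2/4B$. The ordered phase is therefore a stiff fluid at high temperature. An equilibrium free energy may also contain a term proportional to $\Theta_U^2$ \cite{Banerjee,KS}. We make the following assumptions:
\begin{enumerate}
\item The free energy density, with $\eta$ eliminated, is
\begin{equation}
f=\sigma\,q(T_c/\Theta)\left(\Theta_U^2-\frac{\Theta^2}{\lambda^2}\right),\qquad\sigma,\lambda>0. \label{f}
\end{equation}
\item No mass is hidden behind the fluid. That is, the Komar flux of $\xi$ vanishes at its inner edge.
\end{enumerate}
The Landau potential corresponds to $\sigma/\lambda^2=\alpha^2/4B$ and $q(x)=(1-x)^2$ for $x\le1$. We allow any $q$ with Lipschitz derivative such that $0\le q\le1$, $q(0)=1$ and $q=0$ for $x\ge1$. In the ordered phase $f$ changes sign at $\Theta=\lambda\Theta_U$. We call the fluid {\it critical} if $\lambda=1$, but keep $\lambda$ general for now.

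It is convenient to define
\begin{equation}
n=\frac{\lambda}{2\pi\Theta},\quad n_c=\frac{\lambda}{2\pi T_c},\quad \nu=\frac{\lambda}{2\pi T},\quad \epsilon(n)=\epsilon_0\,q(n/n_c),\quad \epsilon_0=\frac{4G\sigma}{\pi}.
\end{equation}
Then $|\xi|=n/\nu$ and $16\pi Gf=\epsilon(|\nabla n|^2-1)/n^2$. We take $\epsilon_0\le1$ and use units in which the exterior has $\kappa=1$. Thus $\nu=\lambda T_H/T$ is the unknown that fixes the temperature, and $n_c=\lambda T_H/T_c$. A dot denotes $d/d\ln n$. The entropy density, $-\partial f/\partial\Theta$ at fixed metric, is
\begin{equation}
s=\frac{1}{4G\lambda n}\left[\epsilon+\frac{\dot\epsilon}{2}\left(|\nabla n|^2-1\right)\right]. \label{s}
\end{equation}

The field equations follow by varying
\begin{equation}
I=\int\sqrt{-\hat g}\left[\frac{R-2\Lambda-F_{ab}F^{ab}}{16\pi G}-f\right] \label{I}
\end{equation}
over stationary fields at fixed $\xi$ and $T$. Here $F=d{\cal A}$ is a Maxwell field. We write the physical metric $\hat g$ in terms of an auxiliary metric $g$:
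\begin{equation}
g=-N^2(dt+b)^2+\gamma,\qquad \hat g=-\frac{n(N)^2}{\nu^2}(dt+b)^2+e^{2\psi(N)}\gamma. \label{map}
\end{equation}
The spatial coordinates are comoving with $\xi$. For given functions $n(N)$ and $\psi(N)$ with $n'>0$, this is an invertible change of field variables. Put
\begin{equation}
w=\frac{ne^{\psi}}{\nu},\qquad \chi=\frac{ne^{-\psi}}{\nu N},\qquad \omega=db,\qquad F={\sf E}\wedge(dt+b)+{\sf B},
\end{equation}
and let $D$ be the connection of $\gamma$. Up to a divergence, $16\pi GI=\int dt\,d^3x\sqrt\gamma\,{\cal L}$, where
\begin{gather}
{\cal L}=wR[\gamma]+K|DN|^2+U+\tfrac14w\chi^2N^2\omega_{ij}\omega^{ij}-2\Lambda we^{2\psi}+\frac{2|{\sf E}|^2}{\chi N}-\chi N\,{\sf B}_{ij}{\sf B}^{ij},\label{L}\\
K=4w'\psi'-2w\psi'^2-\epsilon w\frac{n'^2}{n^2},\qquad U=\frac{\epsilon we^{2\psi}}{n^2}.\nonumber
\end{gather}

Consider now a static planar layer with $\Lambda=F=0$. We take $n$ to increase from zero, and the exterior $n>n_c$ to be Rindler space with $\psi=0$. We may choose $\gamma$ flat, with $N$ as one of its Cartesian coordinates. The variation of $\gamma$ gives $(K-w'')N_iN_j+(w''-K/2-U/2)\gamma_{ij}=0$, where $N_i=D_iN$. Hence
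\begin{equation}
K=U=w''. \label{KU}
\end{equation}
The variation of $N$ gives $K'=U'$, which follows from this.

Define $v=n'e^{-\psi}=|\nabla n|$, $z=\dot\psi$ and $y=v(1+z)$. Then
\begin{equation}
w'=\frac{e^{2\psi}y}{\nu},\qquad K=\frac{e^{3\psi}v^2(4z+2z^2-\epsilon)}{\nu n},\qquad U=\frac{e^{3\psi}\epsilon}{\nu n},
\end{equation}
and (\ref{KU}) becomes
\begin{equation}
2y^2=(2+\epsilon)v^2+\epsilon,\qquad (e^{2\psi}y)^{\displaystyle\cdot}=\frac{\epsilon\,e^{2\psi}}{v}. \label{planar}
\end{equation}
Outside the fluid $y=v=\nu$, because $\kappa=1$. The first equation prevents $y$ from vanishing, so $y>0$ throughout. It also determines $v$ from $y$. The two equations then give
\begin{equation}
z=\frac{\epsilon(1+v^2)}{2v(y+v)},\qquad \dot y=\epsilon\,\frac{1-yv}{y+v}. \label{flow}
\end{equation}

{\it Existence.} Let $y_*=\sqrt{1+\epsilon_0/2}$. At $y=1$ we have $v\le1$, so $\dot y\ge0$. At $y=y_*$ we have $v\ge1/y_*$, so $\dot y\le0$. The interval $[1,y_*]$ is thus preserved as $n$ grows. Start with $y=y_*$ at $n=n_1$ and let $n_1\to0$. A subsequence converges to a solution defined for all $n>0$, and its exterior value satisfies
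\begin{equation}
1\le\nu\le\sqrt{1+\epsilon_0/2}=\sqrt{1+2G\sigma/\pi}. \label{nu}
\end{equation}
In this interval $\dot y\ge-C\epsilon_0(\epsilon_0-\epsilon)$, so $0\le y_*-y\le C\epsilon_0^2\,n/n_c$. Here and below $C$ denotes constants independent of $\epsilon_0$ and $n_c$. It follows that $\nu=1+\epsilon_0/4+O(\epsilon_0^2)$. It also follows that $z\to\epsilon_0/2$ and $e^{2\psi}\propto n^{\epsilon_0}$ as $n\to0$. The area element and the Komar flux, which is proportional to $e^{2\psi}v$, both vanish there.

{\it Uniqueness.} Take any solution with $e^{2\psi}v\to0$ as $n\to0$. From (\ref{planar}), $v\le y\le2v+1$, so $z\ge\epsilon/8$. Therefore $e^{2\psi}\to0$ and $e^{2\psi}y\to0$. The second equation of (\ref{planar}) gives
\begin{equation}
(e^{2\psi}y)^{\displaystyle\cdot}=\frac{y+v}{1+v^2}\,(e^{2\psi})^{\displaystyle\cdot}\le3\,(e^{2\psi})^{\displaystyle\cdot},
\end{equation}
so $y\le3$. In this range
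\begin{equation}
\frac{\partial\dot y}{\partial y}=-\epsilon\,\frac{1+v^2+(1+y^2)\,\partial v/\partial y}{(y+v)^2}\le-\frac{\epsilon}{36}.
\end{equation}
Two distinct solutions would therefore separate without bound as $n\to0$, which is impossible. The solution is unique, and $\nu$ depends only on $\epsilon_0$ and $q$.

{\it Entropy.} Differentiating the first equation of (\ref{planar}) and using the second, we find
\begin{equation}
\left[e^{2\psi}\big((2+\epsilon)v-y\big)\right]^{\displaystyle\cdot}=\frac{e^{2\psi}}{v}\left[\epsilon+\frac{\dot\epsilon}{2}(v^2-1)\right]. \label{total}
\end{equation}
The volume element per unit exterior area is $e^{2\psi}dn/v$. By (\ref{s}) the entropy is then the integral of a total derivative. The bracket on the left of (\ref{total}) runs from $0$ to $\nu$, so
\begin{equation}
T=\frac{\lambda}{\nu}\,T_H,\qquad S=\frac{\nu}{\lambda}\,\frac{A}{4G}. \label{planarS}
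\end{equation}
For the planar horizon these relations are exact.

\section{Schwarzschild and Kerr black holes}

Let $(g_0,{\cal A}_0)$ be a non-extremal black hole of the Kerr-Newman family with $\Lambda\le0$. Let $\xi=\partial_t+\Omega_H\partial_\varphi$ generate its horizon. We carry $\Lambda$ and $F$ along for use in Sec.~IV; for an uncharged hole the Maxwell field is simply omitted.

The metric we seek is far from $g_0$, since its horizon area has shrunk to zero. The idea is to absorb this large change into the map (\ref{map}). The auxiliary metric $g$ then keeps a regular horizon and stays close to $g_0$.

Fix a collar $N<3d$ of the horizon in which $\xi$ is timelike and $DN\ne0$, and assume $n_c\le d/2$. Outside the collar there is no fluid and $\hat g=g$. Inside it we take $\nu$, $n(N)$ and $\psi(N)$ from the planar solution, with $N=0$ at $n=0$. Since $(ne^{-\psi})'=v(1-z)=1+O(\epsilon_0)$, we have $\chi=1+O(\epsilon_0)$. Beyond the fluid, $n/\nu=N-N_0$ with $|N_0|\le C\epsilon_0n_c$. We switch off the constant $N_0$ with a fixed smooth cutoff between $N=d$ and $N=2d$. Then $K=U$ everywhere, and $U-w''$ is $O(\epsilon_0n_c)$ and supported in that interval.

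Define $E_{ab}$ by $16\pi G\,\delta I=-\int\sqrt{-g}\,\mu E^{ab}\delta g_{ab}$, where $\mu=w/N=\chi e^{2\psi}$. Let the index $0$ refer to the unit vector along $\xi$. Varying $\gamma$, $N$ and $b$ in (\ref{L}) gives, apart from the Maxwell stress,
\begin{align}
E_{ij}={}&G_{ij}[\gamma]-\frac{w'}{w}\left(D_iD_jN-\gamma_{ij}D^2N\right)+\frac{U}{2w}\left(|DN|^2-1\right)\gamma_{ij}+\Lambda e^{2\psi}\gamma_{ij}\nonumber\\
&+\frac{U-w''}{w}\left(N_iN_j-\gamma_{ij}|DN|^2\right)+\frac{\chi^2N^2}{2}\left(\omega_{ik}\omega_j{}^k-\tfrac14\gamma_{ij}\,\omega_{kl}\omega^{kl}\right),\nonumber\\
2\mu E_{00}={}&w'R[\gamma]-2UD^2N-U'\left(|DN|^2-1\right)+\tfrac14(w\chi^2N^2)'\,\omega_{ij}\omega^{ij}-2\Lambda(we^{2\psi})',\nonumber\\
2wNE^{0j}={}&-D_i\left(w\chi^2N^2\omega^{ij}\right). \label{E}
\end{align}
For $\epsilon_0=0$ these are the Einstein equations of $g$. Because $K=U$, the terms of order $N^{-2}$ occur only in the combination $(|DN|^2-1)/N^2$. This is finite on a regular horizon with $\kappa=1$.

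We fix the coordinates by DeTurck's method \cite{AKW}. Let $V^a=g^{bc}(\Gamma^a_{bc}[g]-\Gamma^a_{bc}[g_0])$. We solve Maxwell's equations together with
\begin{equation}
E_{ab}=\nabla_{(a}V_{b)}-\tfrac12g_{ab}\nabla\!\cdot\!V\equiv\Sigma_{ab}(V). \label{gauge}
\end{equation}
The unknown $u=(g-g_0,{\cal A}-{\cal A}_0)$ has the symmetries of the black hole, is regular at the horizon and decays at infinity. It lies in a Sobolev space $X$, defined in Appendix~\ref{lin}, whose norm controls $g$ in $C^1$. The equations take values in a corresponding space $Y$ and have the form
\begin{equation}
{\sf L}u+{\cal Q}(u)+{\cal R}(u)=0. \label{fixed}
\end{equation}
Here ${\sf L}+{\cal Q}$ is the gauge-fixed Einstein-Maxwell operator and ${\sf L}$ is its linear part. On a small ball of radius $\delta$, ${\cal Q}$ has Lipschitz constant at most $C\delta$. The term ${\cal R}$ contains all the effects of the fluid. We show in Appendix~\ref{sing} that, on a fixed ball of $X$,
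\begin{equation}
\|{\cal R}(0)\|\le C\epsilon_0n_c^{1/9},\qquad \|{\cal R}(u)-{\cal R}(u')\|\le C\epsilon_0\|u-u'\|. \label{R}
\end{equation}

Let ${\sf P}V=\nabla^a\Sigma_{ab}(V)$, computed with $g_0$. We call the black hole {\it non-degenerate} if ${\sf L}$ and ${\sf P}$ are invertible. Appendix~\ref{lin} shows that this holds for Kerr at every spin $|a|<GM$. For a non-degenerate hole and small $\epsilon_0$, the map $u\mapsto-{\sf L}^{-1}({\cal Q}(u)+{\cal R}(u))$ is a contraction of a ball of radius $C\epsilon_0n_c^{1/9}$. Its fixed point solves (\ref{fixed}). Appendix~\ref{vec} shows that $V=0$ at the fixed point. Hence $\hat g$ solves the full equations of (\ref{I}).

It remains to integrate (\ref{s}):
\begin{equation}
S=\frac{1}{4G\lambda}\int dN\,\frac{e^{3\psi}}{n}\oint_N\frac{dA_\gamma}{|DN|}\left[\epsilon+\frac{\dot\epsilon}{2}\left(v^2|DN|^2-1\right)\right].
\end{equation}
Since $g$ is bounded in $C^1$ and regular at the horizon, $|DN|=1+O(N)$. For the same reason the level surfaces of $N$ have $\gamma$-area $A_g[1+O(N)]$, where $A_g=A[1+O(\|u\|)]$ is the horizon area of $g$. The leading term is the planar integral. The $O(N)$ terms give a relative error $O(\epsilon_0n_c)$, because $Ne^{3\psi}/n$ is bounded. We have proved the following.

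\medskip
\noindent{\bf Theorem.} {\it Fix $q$ and a non-degenerate black hole, for example any subextremal Kerr black hole. There are constants $\epsilon_*,d,C>0$, unchanged when the black hole solution is rescaled, with the following property. If $0<\epsilon_0\le\epsilon_*$ and $\lambda T_H/T_c\le d/2$, the equations of (\ref{I}) have a stationary solution in which the fluid rotates at $\Omega_H$ and ends on a surface of zero area and zero Komar flux. Its temperature and entropy obey
\begin{equation}
T=\frac{\lambda}{\nu}\,T_H,\qquad \left|\frac{\lambda}{\nu}\,\frac{4GS}{A}-1\right|\le C\epsilon_0\left(\frac{\lambda T_H}{T_c}\right)^{1/9}, \label{main}
\end{equation}
with $\nu$ the planar constant of (\ref{nu}). Outside the collar, the solution differs from the black hole by at most the same bound in the norm of $X$.}
\medskip

This is our main result, and three points should be noted. First, for $\Lambda=0$ we have $T_H/T_c\to0$ as the mass grows at fixed dimensionless spin. One fluid thus serves all large masses. For a critical fluid,
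\begin{equation}
\lim_{M\to\infty}\frac{4GS}{A}=\frac{T_H}{T}=\nu=1+\frac{G\sigma}{\pi}+O(G^2\sigma^2).
\end{equation}
The leading term does not depend on $\alpha$, $B$, $T_c$ or $q$, although $G$ appears nowhere in (\ref{f}).

Second, the limiting coefficient is exactly $1/4$ if and only if $\lambda=\nu$, and then $T=T_H$ exactly. Within the family (\ref{f}), criticality is therefore necessary as well as sufficient, up to a gravitational shift of order $G\sigma$.

Third, $TS/A\to\kappa/8\pi G$ for every $\lambda$. The heat per unit area of the layer equals Damour's pressure, so the relation $P=T/4G$ assumed in \cite{BS} is recovered at $\lambda=\nu$.

\section{Charged and AdS black holes}

The construction has already been carried out with $\Lambda$ and $F$ present. Only non-degeneracy remains to be checked.

For Schwarzschild-AdS we use Theorem~1.1 of Chru\'sciel, Delay and Klinger \cite{CDK}. In four dimensions it states that the gauge-fixed linearised Einstein operator has no $L^2$ kernel on the Euclidean solution, unless $r_+^2=1/|\Lambda|$. The exception is the black hole of minimum temperature. With Appendix~\ref{lin}, this gives (\ref{main}) for every other Schwarzschild-AdS black hole. No weak or strong field limit in $\Lambda$ is needed.

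Now fix $\Lambda\le0$ and consider all $(r_+,a,Q)$ with $\kappa>0$ and $a^2|\Lambda|<3$. This set is connected: one may first send $Q$ to zero, then increase $r_+$, and then send $a$ to zero. Near each of its points we can choose coordinates that depend analytically on the parameters, are regular at the horizon and are standard at infinity. Then ${\sf L}$ and ${\sf P}$ are analytic families of Fredholm operators of index zero. Degeneracy is locally the vanishing of a finite determinant that is analytic in the parameters.

The set contains non-degenerate points with $a=Q=0$. The degenerate points therefore form a closed set of measure zero, and {\it (\ref{main}) holds for almost every Kerr-Newman and Kerr-Newman-AdS black hole}. The argument also applies within the Kerr-AdS and Reissner-Nordstr\"om subfamilies. For Reissner-Nordstr\"om it excludes at most a discrete set of charge-to-mass ratios. The constant $\nu$ is the same in all cases.

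\section{Understanding the condensate}

On a fixed Rindler background $\Theta\simeq1/2\pi\rho$ at distance $\rho$ from the horizon. The critical fluid would have entropy $(A/4G)\,\epsilon_0\int d\rho/\rho$, which diverges. Its own gravity makes the area element shrink as $\rho^{\epsilon_0}$, and the integral becomes
\begin{equation}
\frac{A}{4G}\,\epsilon_0\int_0^{\rho_c}\left(\frac{\rho}{\rho_c}\right)^{\epsilon_0}\frac{d\rho}{\rho}=\frac{A}{4G}.
\end{equation}
The same constant sets the entropy density and the focusing, so it cancels. This cancellation is already present for the stiff fluid of \cite{ZP,tH}. The general idea that gravity regulates horizon entropy is discussed in \cite{Jacobson}.

What the gradient term adds is the fixed point $yv=1$ of (\ref{flow}). Without that term the constraint in (\ref{planar}) reads $2y^2=2v^2+\epsilon$, and there is no fixed point with $v>0$. At the fixed point $w\propto N^p$ with $p=(2+\epsilon_0)/(2-\epsilon_0)$. The first three terms of (\ref{L}) are then the Einstein action with the thermal circle replaced by a sphere of dimension $p$. This explains why the problem is a regular perturbation of $p=1$.

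Two further properties connect the solution with \cite{BS}. There the fluid was assumed to stay close to its transition. Here $\lambda\Theta_U/\Theta=v|DN|=1+O(\epsilon_0)+O(n_c)$ throughout the layer, so the field equations keep the fluid near the line $f=0$. The entropy also belongs to the order parameter. The Landau entropy density $\alpha\eta^2$ is (\ref{s}) without the term $\dot\epsilon|\nabla n|^2/2$, and that term contributes a fraction $O(\epsilon_0)$ of the total. Thus $\int\alpha\eta^2dV=S\,[1+O(\epsilon_0)]$.

\section{Discussion}

{\it A Landau fluid that is critical at the Unruh temperature acquires the temperature and entropy of a black hole through its own gravity.} This holds with rotation, charge and negative $\Lambda$, and it needs no relation between the fluid and $G$ other than that $G\sigma$ be small.

The result has definite limits. It is a theorem about the mean field functional (\ref{f}), and it does not count microstates. That functional, including the value of $\lambda$, is postulated. Since $\Theta_U\simeq\Theta$, it cannot be justified as a truncated gradient expansion.

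The inner edge is a curvature singularity, which light takes infinite Killing time to reach. In the charged case it carries the charge. A fraction of about $(T_c/\Theta)^{\epsilon_0}$ of the entropy lies at local temperatures above $\Theta$. Most of the entropy is thus below the Planck temperature $T_P$ only if $\epsilon_0\ln(T_P/T_c)\gg1$. This can be met at fixed small $\epsilon_0$, but only for very low $T_c$ and correspondingly large black holes.

For rotating holes we have put fluid only near the horizon, and none near the light cylinder, where $\Theta$ is also large. Uniqueness of the temperature has been proved only for the planar layer. We have not studied stability or located the exceptional set of Sec.~IV, and the exponent $1/9$ is not meant to be sharp. The main open problem is to find a microscopic system whose free energy is (\ref{f}) with $\lambda=1$.

\appendix

\section{The linear operators}\label{lin}

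{\it Spaces.} Put $t=-i\theta$ and use $\varphi-\Omega_Ht$ as the azimuth. Then $g_0$ is a smooth complex metric on $\mathbb R^2\times S^2$, with $\theta$ the polar angle of $\mathbb R^2$ \cite{BMY}. The horizon is ${\cal H}=\{0\}\times S^2$, and $\rho$ now denotes the radial coordinate of $\mathbb R^2$. Nothing depends on $t$, so this is only a relabelling.

We call a field {\it admissible} if it is real in Lorentzian signature and invariant under $\partial_t$, $\partial_\varphi$, the equatorial reflection and $(t,\varphi)\to(-t,-\varphi)$. The potential ${\cal A}$ is instead odd under the last map, and so obeys the Lorenz condition identically. All our equations preserve admissibility. On admissible fields we take
\begin{equation}
X=W^{2,6}\times W^{1,18},\qquad Y=L^6\times W^{-1,18},\qquad {\sf P}:W^{1,6}\to W^{-1,6}.
\end{equation}
At infinity the norms are taken in the non-rotating frame. They carry the standard weights \cite{Bartnik,Lee} for which $u$ and $V$ fall off as $r^{-\beta}$, with $\beta=3/4$ for $\Lambda=0$ and $\beta=7/4$ for $\Lambda<0$. In four dimensions $W^{2,6}\subset C^1$, so the gauge-fixed Einstein-Maxwell operator is smooth from a ball of $X$ to $Y$.

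{\it Fredholm property.} After trace reversal, the principal part of each operator is a multiple of $g_0^{ab}\nabla_a\nabla_b$. The real part of its symbol is positive, apart from a term proportional to $(p\cdot\partial_\varphi)^2$ with a locally bounded coefficient. On a compact set we may add a large multiple of the squared Lie derivative along $\partial_\varphi$. This makes the operator strongly elliptic without changing it on admissible fields, so local $L^p$ theory applies.

Near infinity the operators differ by decaying terms from those of Euclidean Schwarzschild or Schwarzschild-AdS. For $\Lambda=0$ they approach the Laplacian of $\mathbb R^3$, which is invertible for $0<\beta<1$ \cite{Bartnik}. For $\Lambda<0$, Theorem~C of \cite{Lee} shows that the Schwarzschild-AdS operators are Fredholm of index zero, with kernel equal to the $L^2$ kernel, when $\beta$ lies between the indicial roots. These intervals are $(0,3)$ for the metric, $(1,2)$ for ${\cal A}$ and $(-1,4)$ for $V$.

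Patching the interior and asymptotic parametrices shows that ${\sf L}$ and ${\sf P}$ are Fredholm. The index is zero at $a=Q=0$, where they are formally self-adjoint, and it is constant on the connected parameter set. It is therefore enough to prove injectivity.

{\it Vectors, $Q=0$.} An admissible $V$ and its curl have components only in the $(r,\vartheta)$ plane, where the metric is real and positive. Pairing ${\sf P}V=0$ with $V$ gives
\begin{equation}
\int\left[\tfrac12(dV)_{ab}(dV)^{ab}+(\nabla\!\cdot\!V)^2-2\Lambda V_aV^a\right]=0.
\end{equation}
For $\Lambda<0$ this forces $V=0$. For $\Lambda=0$, $V$ is the gradient of a harmonic function of $(r,\vartheta)$ that grows more slowly than $r$. Such a function tends to a constant at infinity, and is constant by the maximum principle. Again $V=0$.

{\it Potentials, $a=Q=0$.} The Maxwell part of ${\sf L}$ decouples and is the Hodge Laplacian of a real Riemannian metric. An element of its kernel is closed, by integration by parts. A closed admissible potential has constant components ${\cal A}_t$ and ${\cal A}_\varphi$. They vanish by regularity on the horizon and on the axis.

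{\it Metrics, Kerr.} Let ${\sf L}h=0$. The Bianchi identity puts the linearised DeTurck vector in the kernel of ${\sf P}$, so that vector vanishes. Thus $h$ solves the linearised vacuum equations. By ellipticity it is smooth and $O(1/r)$.

We now use Carter's theorem \cite{Carter}. It concerns stationary, axisymmetric, $(t,\varphi)$-symmetric linearised vacuum perturbations of subextremal Kerr that are asymptotically flat and regular on the axis and the horizon. It states that each is a variation of $(M,a)$, up to a change of coordinates.

Since $h$ is smooth on $\mathbb R^2\times S^2$ and decays, it changes neither $\kappa$ nor $\Omega_H$. The ratio $\Omega_H/\kappa=a/\sqrt{G^2M^2-a^2}$ then gives $\delta(a/M)=0$. At fixed $a/M$ we have $\kappa\propto1/M$, so $\delta M=0$. Hence $h_{ab}=\nabla_{(a}Z_{b)}$, with $Z$ admissible and growing more slowly than $r$. The gauge condition is ${\sf P}Z=0$, so $Z$ tends to a constant vector. No nonzero constant vector is admissible. Therefore $Z$ decays, and it vanishes because ${\sf P}$ is injective. This proves $h=0$.

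\section{Terms singular at the horizon}\label{sing}

We first show that
\begin{equation}
\Psi_1=\frac{|DN|^2-1}{N^2},\qquad\Psi_2=\omega
\end{equation}
are bounded Lipschitz maps from a ball of $\partial_\theta$-invariant $W^{2,6}$ metrics about $g_0$ into $L^6$ of the collar.

Suppose to begin with that $g$ is smooth, possibly complex, and let $k=\partial_\theta$. On ${\cal H}$ the tensor $\nabla_ak^b$ is the generator of rotations of $\mathbb R^2$. So $\frac12\nabla_ak_b\nabla^ak^b=1$ and $dk\wedge dk=0$ there. The Killing identity expresses $\nabla\nabla k$ as the curvature times $k$, which is $O(\rho)$. Both relations therefore hold up to $O(\rho^2)$. It follows that $\nabla(k\wedge dk)=O(\rho^2)$, and so $k\wedge dk=O(\rho^3)$.

Up to a constant, $k\wedge dk$ is $N^3\omega$ wedged with the unit covector along $k$. Hence $\Psi_2$ is bounded. Also $\frac12\nabla_ak_b\nabla^ak^b=|DN|^2+O(N^4\omega^2)$, so $\Psi_1$ is bounded.

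Now let $g\in W^{2,6}$. For a point $x$ at small radius $\rho$, let $\bar g$ be the first-order Taylor polynomial of $g$ at the nearest point of ${\cal H}$. It is smooth, with uniformly bounded coefficients. It is also invariant, because the rotation acts linearly. Thus $|\Psi_i(\bar g)|\le C$ at $x$. Each $\rho^2\Psi_i$ is an analytic function of $g$, $\rho\,\partial g$ and the polar direction. Morrey's inequality on the ball of radius $2\rho$ about $x$ therefore gives
\begin{equation}
|\Psi_i(g)-\Psi_i(\bar g)|\le\frac{C}{\rho^2}\left(|g-\bar g|+\rho|\partial g-\partial\bar g|\right)\le C\left[{\cal M}\big(|\partial^2g|^5\big)(x)\right]^{1/5}.
\end{equation}
Here ${\cal M}$ is the Hardy-Littlewood maximal operator, which is bounded on $L^{6/5}$. So $\Psi_i$ is bounded in $L^6$ on a complex ball of metrics. It is holomorphic in $g$, and Cauchy's estimate gives the Lipschitz bound on a smaller ball.

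The Kaluza-Klein formulae express $R_{ij}[\gamma]$, $D_iD_jN/N$ and $N^{-2}D_i(N^3\omega^{ij})$ through the Riemann tensor of $g$ and the product $(N^2\omega)\,\omega$. The factor $N^2\omega$ is a projection of $dk$ and is controlled by the $C^1$ norm of $g$. The same is true of $DN$ and of the unit vector along $k$. So all the tensors just listed are also bounded and Lipschitz into $L^6$.

By (\ref{E}), the gravitational part of ${\cal R}$ is a sum of these tensors, and of $\Psi_1$ and $\Psi_2$, multiplied by bounded factors and by functions $c(N)$. There is also the term in $U-w''$, which is smooth and $O(\epsilon_0n_c)$. The functions $c$ are the deviations from vacuum of coefficients built from $\chi$ and
\begin{equation}
\frac{Nw'}{w}=\frac{y}{\nu\chi},\qquad\frac{N\chi'}{\chi}=\frac{v(1-z)}{\nu\chi}-1,\qquad\frac{N^2U}{w}=\frac{\epsilon}{\nu^2\chi^2},\qquad\frac{N^3U'}{w}.
\end{equation}
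These identities hold for $N\le d$, where $N\,d/dN=(v/\nu\chi)\,d/d\ln n$. In the fluid, $\epsilon$, $\dot\epsilon$ and $\ddot\epsilon$ are $O(\epsilon_0)$. Beyond it the deviations are $O(N_0/N)$. Hence
\begin{equation}
|c|+|Nc'|\le C\epsilon_0\min(1,n_c/N). \label{c}
\end{equation}
The correction to Maxwell's equations is the divergence of $F$ times a coefficient that obeys the same bound.

The $\Lambda$ term and the Maxwell stress also contain the factors $e^{\pm2\psi}$. Since $0\le N\psi'\le\epsilon_0$, their coefficients satisfy $|c|+|Nc'|\le C\epsilon_0(n_c/N)^{1/18}$ in the fluid when $\epsilon_0$ is small. They satisfy (\ref{c}) outside it. They multiply a bounded tensor or a quadratic in $F$, which lies in $L^9$. By H\"older's inequality, an $L^{18}$ bound on these coefficients is enough.

The volume element of the collar is comparable to $N\,dN\,d\theta\,dA$. Every $c$ therefore has $L^{18}$ norm at most $C\epsilon_0n_c^{1/9}$. At $u=0$ all the other factors are bounded, which gives the first estimate in (\ref{R}). A change of metric changes $\ln N$ by at most $C\|u-u'\|$. The bounds on $c$ and $Nc'$ then give the second estimate.

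\section{Vanishing of the gauge vector}\label{vec}

The action is invariant under diffeomorphisms that preserve $\xi$. When Maxwell's equations hold, this gives $\nabla^a(\mu E_{ab})=0$ weakly, away from ${\cal H}$. The derivation needs ${\cal A}\in W^{2,2}_{\rm loc}$ there. This follows from interior regularity, since the Maxwell equation has Lipschitz coefficients. Using (\ref{gauge}), we obtain
\begin{equation}
\nabla^a\Sigma_{ab}(V)=-\Sigma_{ab}(V)\,\nabla^a\ln\mu,\qquad|\nabla\ln\mu|\le\frac{C\epsilon_0}{\rho}, \label{bianchi}
\end{equation}
with the right-hand side supported in the collar.

The horizon has codimension two, and $6/5<2$. Hardy's inequality therefore gives $\|Z/\rho\|_{L^{6/5}}\le C\|Z\|_{W^{1,6/5}}$ on the collar, and test fields vanishing near ${\cal H}$ are dense in $W^{1,6/5}$. So (\ref{bianchi}) holds across ${\cal H}$. Its right-hand side has $W^{-1,6}$ norm at most $C\epsilon_0\|V\|_{W^{1,6}}$.

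The operator on the left is in divergence form, with coefficients that depend on $g$ and $\partial g$. It differs from ${\sf P}$ by $O(\|u\|)=O(\epsilon_0)$ in operator norm. Since ${\sf P}$ is invertible,
\begin{equation}
\|V\|_{W^{1,6}}\le C\epsilon_0\|V\|_{W^{1,6}}.
\end{equation}
Hence $V=0$ for small $\epsilon_0$, which completes the proof of the theorem.

\end{document}
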